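\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title[Collapsibility in Dimension Four]{Collapsibility of Four-Dimensional Polyhedra is Not a Topological Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whitehead's notion of collapsibility refers to the piecewise linear structure of a compact polyhedron. It is known to depend only on the homeomorphism type in dimensions up to three, and this is known to fail in dimensions five and higher. We settle the remaining dimension by constructing two homeomorphic four-dimensional polyhedra of which exactly one is collapsible. Each consists of a $4$-ball and the cone over a dunce hat in its interior, and they differ by a twist along Akbulut's cork. It follows that Isbell's conjecture on injectively metrizable polyhedra fails in dimension four. We also show that the least number of critical cells of a discrete Morse function can vary by an arbitrarily large amount between homeomorphic four-dimensional polyhedra.
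\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Collapses of simplicial complexes go back to the 1939 work of J.~H.~C.~Whitehead~\cite{whitehead}, who proved that a collapsible piecewise linear (PL) manifold is a PL ball. They underlie regular neighborhood theory~\cite{rs}, Zeeman's conjecture~\cite{zeeman:dunce}, and Forman's discrete Morse theory~\cite{forman}. A compact polyhedron is called collapsible if some triangulation compatible with its PL structure collapses to a point.

This definition involves a search through all subdivisions, and one would like to replace it by a condition on the underlying space. Two questions present themselves:
\begin{enumerate}
\item {\bf Topological invariance:} If a compact $n$-dimensional polyhedron is homeomorphic to a collapsible one, is it collapsible?
\item {\bf Metric characterization:} Is a compact polyhedron collapsible if and only if its topology is induced by an injective metric?
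\end{enumerate}
Here a metric space is injective if every $1$-Lipschitz map into it extends, as a $1$-Lipschitz map, to every metric space containing its domain.

For $n\le 3$ the first question has a positive answer, since homeomorphic polyhedra of these dimensions are PL homeomorphic~\cite{brown}. For $n\ge5$ the answer is negative: in 1978 Berstein, Cohen, and Connelly~\cite{bcc} found non-collapsible polyhedra which are topological balls. A positive answer to the second question is known as Isbell's conjecture, see~\cite{mz}. Isbell~\cite{isbell} proved it in dimension two, and Mai and Tang~\cite{mt} showed that every collapsible polyhedron is injectively metrizable. The examples of~\cite{bcc} refute the converse for $n\ge5$. Accounts of both questions can be found in~\cite{gorelov,mz}, and neither account lists a counterexample below dimension five.

Dimension four requires examples of a different kind. By the Poincar\'e theorem every triangulated $4$-manifold is a PL manifold. A non-collapsible polyhedron homeomorphic to the $4$-ball would therefore disprove the smooth four-dimensional Poincar\'e conjecture. There is also a classical way of obstructing collapses by knotted subcomplexes, due to Bing~\cite{bing} and Goodrick~\cite{goodrick}, but their obstructions disappear after subdivision.

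In this paper we answer both questions negatively in dimension four. Thus collapsibility is a topological invariant of $n$-dimensional polyhedra precisely for $n\le3$. We attach a three-dimensional cone to the standard $4$-ball in such a way that a collapse can enter the cone only if a certain knot bounds a PL disk. This condition is unaffected by subdivision, but it is not preserved by homeomorphisms.

The two deep ingredients are quoted from the literature. They are Akbulut's theorem~\cite{akbulut:zeeman} that a certain knot in the boundary of the Mazur manifold bounds no PL disk, and Freedman's extension theorem~\cite{freedman}. The idea of playing this knot against its image under a boundary involution is Akbulut's~\cite{akbulut:fake}. We also use Zeeman's dunce hat spine~\cite{zeeman:dunce} and Mazur's argument for unknotting the attaching circle~\cite{mazur}. What is new is the translation of these facts into statements about collapses.

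Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} lists the known facts which we need. The two polyhedra are constructed in Section~\ref{sec:constr}. In Section~\ref{sec:coll} we collapse the first one and prove that the second cannot be collapsed. Section~\ref{sec:cons} derives the consequences for discrete Morse functions and for metrics.

\section{Main Results}
\label{sec:main}

The {\em dunce hat\/} is obtained from a circle $a$ by attaching a $2$-cell along the word $aaa^{-1}$. Consider the cube $Q=[-1,1]^4\times\{0\}\subset\R^5$ and the point $p=(0,0,0,0,1)$. For a PL dunce hat $D$ in the interior of $Q$, let $pD$ be the cone over $D$ with vertex $p$. Our examples have the form $Q\cup pD$, and three features of this polyhedron drive the proofs.
\begin{itemize}
\item[(F1)] The dunce hat has no free edges. Hence a collapse can enter $pD$ only through a triangle of its base $D$.
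\item[(F2)] Before this can happen, the collapse has to clear $Q$ away from that triangle while leaving $D$ intact. This forces the meridian of the $2$-cell to bound a PL disk in the exterior of $D$.
\item[(F3)] Once it has been entered, the cone $pD$ reduces to the disk $pa$. Only the position of the circle $a$ matters from then on, and circles do not knot in dimension four.
\end{itemize}
The condition in (F2) depends on the PL type of the embedding of $D$. This leads to our first result, which is proved as Theorem~\ref{thm:final}.

\begin{theorem}[Collapsibility is Not a Topological Invariant]
\label{thm:main1}
There are PL dunce hats $D_0,D_1\subset\inte Q$ and a homeomorphism of $Q$ carrying $D_0$ onto $D_1$, such that the homeomorphic polyhedra $X_i=Q\cup pD_i$ have the following properties.
\begin{itemize}
\item[(a)] $X_0$ is collapsible.
\item[(b)] $X_1$ does not collapse onto any polyhedron of dimension at most two.
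\end{itemize}
\end{theorem}

The discrepancy can be made arbitrarily large. Define the {\em Morse number\/} $m(X)$ of a compact polyhedron as the least number of critical simplices of a discrete Morse function on a PL triangulation of $X$. Thus $m(X)=1$ if and only if $X$ is collapsible.

\begin{theorem}[Morse Numbers of Homeomorphic Polyhedra]
\label{thm:main2}
For every $k\ge1$ there are mutually homeomorphic compact four-dimensional polyhedra $Y_0,\ldots,Y_k$ with $m(Y_j)=2j+1$ for all $j$.
\end{theorem}

All of these polyhedra inherit the topological consequences of the collapsibility of $Y_0$.

\begin{theorem}[Failure of Isbell's Conjecture in Dimension Four]
\label{thm:main3}
The non-collapsible polyhedra $X_1$ and $Y_1,\ldots,Y_k$ admit injective metrics. Each of them is homeomorphic to a finite {\rm CAT(0)} cube complex, but is not PL homeomorphic to one. Each of them carries a continuous gradient-like semiflow with exactly one rest point.
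\end{theorem}

We do not decide Isbell's conjecture in dimension three. By~\cite{brown}, a counterexample in that dimension cannot be homeomorphic to a collapsible polyhedron.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Polyhedra and Collapses}

We follow~\cite{rs}. Polyhedra are compact. Manifolds, balls, disks, and triangulations are PL, while homeomorphisms are PL only if we say so. An embedded disk need not be locally flat.

There is an {\em elementary collapse\/} of $A$ onto $A'$ if $A$ is the union of $A'$ and a $d$-ball which meets $A'$ precisely in a $(d-1)$-ball contained in its boundary. We write $A\searrow A'$ for a finite sequence of such steps. An {\em elementary simplicial collapse\/} removes a maximal simplex together with a facet which lies in no other simplex. If $A\searrow A'$, then every triangulation of $(A,A')$ has a subdivision in which $A$ collapses simplicially onto $A'$, see~\cite[Chapter~3]{zeeman:seminar}. The following rules are standard, and each can be checked one elementary collapse at a time.
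\begin{itemize}
\item[(C1)] If $A\searrow A'$ and $A\cap Z\subset A'$, then $A\cup Z\searrow A'\cup Z$.
\item[(C2)] A cone collapses onto every subcone. If $A\searrow A'$, then $pA\searrow A\cup pA'$.
\item[(C3)] If $A\searrow A'$ and $E$ is a ball, then $E\times A\searrow(\partial E\times A)\cup(E\times A')$.
\end{itemize}

\subsection{Regular Neighborhoods}

Let $L$ be a polyhedron in a $4$-manifold $\Sigma$ without boundary. We need the following facts from~\cite[Chapters~3 and~5]{rs}.
\begin{itemize}
\item[(R1)] A compact $4$-manifold $N\subset\Sigma$ with $L\subset\inte N$ is a regular neighborhood of $L$ if and only if $N\searrow L$. Any two regular neighborhoods of $L$ are related by a compactly supported PL isotopy of $\Sigma$ which fixes $L$.
\item[(R2)] If $N'\subset\inte N$ are regular neighborhoods of $L$, then $\cl(N\setminus N')$ is PL homeomorphic to $\partial N\times[0,1]$.
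\item[(R3)] Let $L$ be a full subcomplex of a triangulation of $\Sigma$. Let $f_L:\Sigma\to[0,1]$ be the simplicial map which is zero on the vertices of $L$ and one on all other vertices. Then $N(L)=f_L^{-1}([0,1/2])$ is a regular neighborhood of $L$ with boundary $f_L^{-1}(1/2)$.
\item[(R4)] Homotopic PL embeddings of a closed $1$-manifold into $\Sigma$ are ambient isotopic.
\end{itemize}

\subsection{Acyclic Matchings}

A discrete Morse function on a finite simplicial complex amounts to an acyclic matching of simplices with facets. The unmatched simplices are called {\em critical}. We use three facts, see~\cite{forman} and~\cite[Chapter~11]{kozlov}.
\begin{itemize}
\item[(M1)] The homology of the complex is that of a free chain complex whose generators are the critical simplices.
\item[(M2)] If the simplices outside a subcomplex form a union of matched pairs, then the complex collapses onto this subcomplex.
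\item[(M3)] If the complex can be reduced to a vertex by elementary simplicial collapses and $c$ deletions of maximal simplices, then it has an acyclic matching with $c+1$ critical simplices.
\end{itemize}

\subsection{The Mazur Manifold}
\label{sec:mazur}

Let $M$ be the compact contractible $4$-manifold of Mazur~\cite{mazur} which is studied in~\cite{akbulut:fake,akbulut:zeeman}, with the PL structure induced by its smooth structure. It has the form
\[
  M=V\cup(E\times C),\qquad V=S^1\times\B^3 .
\]
Here $E$ and $C$ are $2$-disks, and the $2$-handle $E\times C$ is attached along the solid torus $A=\partial E\times C\subset\partial V$. We fix interior points $e\in E$ and $c\in C$ and set
\[
  E_0=E\times\{c\},\qquad C_0=\{e\}\times C,\qquad z=(e,c),\qquad
  P=\partial E_0,\qquad \beta=\partial C_0 .
\]
The attaching circle $P$ runs over the $1$-handle of $V$ twice in one direction and once in the other. In particular, it represents a generator of $\pi_1(V)$. Let $\alpha\subset\partial M$ be the circle $S^1\times\{\mathrm{pt}\}\subset\partial V\setminus A$ considered in~\cite{akbulut:fake,akbulut:zeeman}.

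The Kirby diagram of $M$ is a link of two unknots, one dotted and one $0$-framed, whose meridians are $\alpha$ and $\beta$, respectively. The link has a symmetry which exchanges its components. This symmetry induces an involution $\tau:\partial M\to\partial M$ which exchanges the $0$-framed knots $\alpha$ and $\beta$. We take $\tau$ to be PL. The pair $(M,\tau)$ is known as Akbulut's cork.

\begin{theorem}[Akbulut~\cite{akbulut:zeeman}]
\label{thm:akbulut}
The knot $\alpha$ does not bound a properly embedded PL disk in $M$, locally flat or not.
\end{theorem}

This had been conjectured by Zeeman~\cite{zeeman:dunce}. See~\cite{levine} for further discussion.

\begin{theorem}[Freedman~\cite{freedman}, see also~\cite{akbulut:fake}]
\label{thm:freedman}
The involution $\tau$ extends to a homeomorphism $M\to M$.
\end{theorem}

\section{Dunce Hats and Coned Polyhedra}
\label{sec:constr}

In this section we construct the two polyhedra. We first describe the spine of $M$ in a form adapted to the handles. Then we attach a cone to it and close up $M$ in two different ways.

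\subsection{The Spine of the Mazur Manifold}

Write $V=\B^4\cup(I\times\B^3)$ as the union of a $0$-handle and a $1$-handle, where $\B^4$ and $\B^3$ are cubes with centers $o$ and $0$, and $I$ is a compact interval. We may assume that
\[
  P\cap(I\times\B^3)=I\times\{u_1,u_2,u_3\}
  \quad\mbox{with}\quad u_i\in\partial\B^3 .
\]
Let $T\subset\B^3$ be the cone from $0$ over $\{u_1,u_2,u_3\}$, and consider the graph $\Lambda=(P\cap\B^4)\cup(\partial I\times T)$ in $\partial\B^4$. Define
\[
  G=o\Lambda\cup(I\times T),\qquad D=G\cup E_0,\qquad
  a=o(\partial I\times\{0\})\cup(I\times\{0\}).
\]
Then $a$ is a core circle of $V$, and $G\cap\partial V=G\cap E_0=P$. The set $D\setminus a$ is an open disk, attached to $a$ along the word $aaa^{-1}$. Hence $D\subset\inte M$ is a dunce hat. It meets the $2$-handle in $E_0$, and so it meets $C_0$ only in $z$.

\begin{lemma}[Zeeman's Spine]
\label{lem:spine}
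We have $M\searrow D$ and $G\searrow a$.
\end{lemma}

\begin{proof}
By (C3), the $2$-handle collapses onto $A\cup E_0$ and the $1$-handle collapses onto $(\partial I\times\B^3)\cup(I\times T)$. After these steps $\B^4$ meets the rest in $\Lambda$, and $\B^4\searrow o\Lambda$ by (C2). With (C1) this gives $M\searrow D$.

Similarly, $I\times T\searrow(\partial I\times T)\cup(I\times\{0\})$. The cone $o\Lambda$ then meets the rest only in $\partial I\times\{0\}$, and it collapses onto the subcone over these two points. This gives $G\searrow a$.
\end{proof}

\subsection{The Untwisted and the Twisted Polyhedron}

Fix a disk $\delta\subset\inte C\setminus\{c\}$. Then $B=E\times\delta$ is a $4$-ball in $\inte M\setminus D$.

\begin{definition}[Coned Polyhedron]
\label{def:coned}
For a compact $4$-manifold $W$ and a PL homeomorphism $g:\partial M\to\partial W$ set
\[
  \Sigma_g=M\cup_gW,\qquad Q_g=\cl(\Sigma_g\setminus B),\qquad X_g=Q_g\cup pD,
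\]
where the cone $pD$ meets $Q_g$ exactly in its base $D$.
\end{definition}

We are interested in the case where $W$ is a second copy of $M$ and $g$ is either the identity or $\tau$.

\begin{proposition}[Topological Equivalence]
\label{prop:homeo}
The manifolds $Q_{\id}$ and $Q_\tau$ are PL $4$-balls, and there is a homeomorphism $Q_{\id}\to Q_\tau$ which is the identity on $D$. It extends to a homeomorphism $X_{\id}\to X_\tau$ which is the identity on $pD$.
\end{proposition}

\begin{proof}
Define $\Sigma_{\id}\to\Sigma_\tau$ as the identity on the first copy of $M$, and as the extension of $\tau$ from Theorem~\ref{thm:freedman} on the second copy. This is a homeomorphism which fixes $B$ and $D$ pointwise. It gives both of the required homeomorphisms.

It is well known that $\Sigma_{\id}$ and $\Sigma_\tau$ are PL spheres. For the double $\Sigma_{\id}$ this is Mazur's theorem~\cite{mazur}. For $\Sigma_\tau$, turn the second copy of $M$ upside down. It contributes a $2$-handle along the $0$-framed knot $\tau^{-1}(\beta)=\alpha$, a $3$-handle, and a $4$-handle. The new $2$-handle cancels the $1$-handle, which erases the dotted circle and leaves a $0$-framed unknot. So $\Sigma_\tau$ consists of $S^2\times\B^2$, a $3$-handle, and a $4$-handle, and it is the standard sphere by~\cite{lp}. Finally, the closed complement of a $4$-ball in a PL $4$-sphere is a ball~\cite[Chapter~3]{rs}.
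\end{proof}

\section{Collapses and Piecewise Linear Disks}
\label{sec:coll}

We now decide which of the two polyhedra is collapsible. In Section~\ref{sec:pos} we use the disk which $\beta$ bounds in the second copy of $M$ to collapse $X_{\id}$. In Section~\ref{sec:neg} we show that every collapse of a coned polyhedron to dimension two produces a disk bounded by $g(\beta)$.

\subsection{Collapsing the Untwisted Polyhedron}
\label{sec:pos}

Let $J=[0,1]$. After inserting a collar, we may write $\Sigma_{\id}=\partial(M\times J)$, where the first copy of $M$ is $M\times\{0\}$. Since $\partial M=\cl(\partial V\setminus A)\cup(E\times\partial C)$, we obtain
\begin{equation}
\label{eq:decomp}
  \Sigma_{\id}=U\cup(E\times S)\quad\mbox{and}\quad U\cap(E\times S)=\partial E\times S,
\end{equation}
where $S=\partial(C\times J)$ is a $2$-sphere and
\[
  U=(V\times\partial J)\cup\bigl(\cl(\partial V\setminus A)\times J\bigr)
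   =\cl\bigl(\partial(V\times J)\setminus(A\times J)\bigr).
\]
Note that $D\cap U=G$ and $D\cap(E\times S)=E_0$.

\begin{lemma}[Exterior of the Doubled Cocore]
\label{lem:ext}
We have $U\searrow a$.
\end{lemma}

\begin{proof}
In $\partial(V\times J)=S^1\times S^3$, the set $A\times J$ is a regular neighborhood of the circle $P'=P\times\{1/2\}$, and it is disjoint from $a$. Each of the circles $a$ and $P'$ represents a generator of the fundamental group. By (R4), an ambient isotopy carries them to $S^1\times\{x\}$ and $S^1\times\{y\}$ for two points $x\ne y$ of $S^3$.

By (R1), applied in the complement of $S^1\times\{x\}$, we may further arrange that $A\times J$ is carried to the product of $S^1$ with a small ball around $y$. Hence the pair $(U,a)$ is PL homeomorphic to $(S^1\times\B^3,S^1\times\{0\})$, and the lemma follows.
\end{proof}

\begin{proposition}[Collapse of the Untwisted Polyhedron]
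\label{prop:pos}
We have $X_{\id}\searrow p$.
\end{proposition}

\begin{proof}
Let $\Delta=\cl(S\setminus\delta)$, which is a disk with $c$ in its interior. Since $B=E\times\delta$, the decomposition~\eqref{eq:decomp} gives
\[
  X_{\id}=U\cup(E\times\Delta)\cup pD .
\]
We collapse this polyhedron in four steps, each of which uses (C1).

\smallskip\noindent
{\em (i) Exposing the base of the cone.\/} The ball $E\times\Delta$ meets $U\cup pD$ in $(\partial E\times\Delta)\cup E_0$, and it collapses onto this set by (C3). Thus $X_{\id}\searrow U\cup pD$.

\smallskip\noindent
{\em (ii) Entering the cone.\/} We have $pD=pG\cup pE_0$. The $3$-ball $pE_0$ meets $U\cup pG$ exactly in the disk $pP$, which lies in its boundary. So there is an elementary collapse $U\cup pD\searrow U\cup pG$.

\smallskip\noindent
{\em (iii) Emptying the cone.\/} Lemma~\ref{lem:spine} and (C2) give $pG\searrow G\cup pa$. Since $pG\cap U=G$, we obtain $U\cup pG\searrow U\cup pa$.

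\smallskip\noindent
{\em (iv) Collapsing the remainder.\/} Since $U\cap pa=a$, Lemma~\ref{lem:ext} gives $U\cup pa\searrow pa$. Finally, $pa\searrow p$.
\end{proof}

\subsection{The Disk Obstruction}
\label{sec:neg}

In this subsection $W$ and $g$ are arbitrary, as in Definition~\ref{def:coned}. We begin by examining the moment at which a collapse first enters the cone.

\begin{lemma}[First Entry into the Cone]
\label{lem:entry}
Suppose that $X_g$ collapses onto a polyhedron of dimension at most two. Then there are a triangulation of $Q_g$ and subcomplexes $D\subset L\subset Q_g$ such that $Q_g\searrow L$ and some triangle of $D$ is a maximal simplex of $L$.
\end{lemma}

\begin{proof}
Triangulate $X_g$ so that the collapse is simplicial. The set $Q_g$ is the union of all closed $4$-simplices, $pD$ is the closure of its complement, and $D=Q_g\cap pD$. Hence all three sets are subcomplexes.

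Every simplex of $pD$ lies in a tetrahedron of $pD$, and no such tetrahedron is a face of a $4$-simplex. Furthermore, every triangle of $pD$ which is not contained in $D$ lies in at least two tetrahedra of $pD$. Indeed, such a triangle has an interior point which lies neither in $D$ nor on the segment $po$. Near this point $pD$ is either $\R^3$ or the union of three half-spaces along a common plane, and so it is not a single half-space.

The collapse removes all tetrahedra. Let $\sigma$ be the first tetrahedron of $pD$ to be removed. Just before this step all of $pD$ is still present, because each of its simplices lies in a remaining tetrahedron. So the current complex is $L\cup pD$ with $D\subset L\subset Q_g$, and the preceding steps form a collapse $Q_g\searrow L$.

Since $\sigma$ is not a face of a $4$-simplex, it is removed together with a triangle $\rho$ which lies in no other remaining simplex. By the second paragraph we have $\rho\subset D$. Since $\sigma$ does not belong to $L$, the triangle $\rho$ is maximal in $L$.
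\end{proof}

\begin{proposition}[Collapses Produce Disks]
\label{prop:neg}
If $X_g$ collapses onto a polyhedron of dimension at most two, then $g(\beta)$ bounds a properly embedded PL disk in $W$.
\end{proposition}

\begin{proof}
Write $\Sigma=\Sigma_g$, and let $L$ and the triangle $\rho$ be as in Lemma~\ref{lem:entry}.

\smallskip\noindent
{\em (i) The exterior of $L$ is a ball.\/} Enlarge $Q_g$ by a collar of $\partial B$ in $B$. The resulting manifold contains $L$ in its interior and collapses onto $L$, and its closed complement in $\Sigma$ is a $4$-ball. By (R1), the closed complement of every regular neighborhood of $L$ in $\Sigma$ is a $4$-ball.

\smallskip\noindent
{\em (ii) Moving the exposed point to $z$.\/} The connected surface $D\setminus a$ is locally flat in $\Sigma$ outside a finite set, since local flatness can fail only at vertices of a triangulation. Its locally flat points therefore form a connected surface $D^\circ$. This surface contains $z$, as well as some interior point $x$ of $\rho$.

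Near any point of $D^\circ$ the pair $(\Sigma,D)$ is PL homeomorphic to $(\R^4,\R^2)$. Hence the orbits of the group of PL homeomorphisms of $(\Sigma,D)$ meet $D^\circ$ in open sets. By connectedness, one of these homeomorphisms carries $x$ to $z$. We replace $L$ by its image, which preserves both the inclusion $D\subset L$ and the conclusion of~(i). Since $\rho$ was maximal, there is now a neighborhood $O$ of $z$ in $\Sigma$ with
\begin{equation}
\label{eq:agree}
  L\cap O=D\cap O .
\end{equation}

\smallskip\noindent
{\em (iii) A disk in the exterior of $D$.\/} Triangulate $\Sigma$ so that $M$, $C_0$, $D$, and $L$ are full subcomplexes and the closed star of the vertex $z$ lies in $O$. Consider the functions and neighborhoods from (R3). We have $f_L\le f_D$, and therefore $N(D)\subset N(L)$. Moreover, $N(D)\subset\inte M$, and~\eqref{eq:agree} shows that $f_L=f_D$ on the star of $z$.

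The only vertex of $C_0$ in $D$ is $z$. Hence $C_0\cap N(D)$ is the star of $z$ in $C_0$, scaled by the factor $1/2$. This is a disk in the interior of $C_0$, and we denote its boundary by $\mu$. On $\mu$ we have $f_D=f_L=1/2$, that is,
\[
  \mu\subset\partial N(D)\cap\partial N(L).
\]
By~(i) the set $R=\cl(\Sigma\setminus N(L))$ is a $4$-ball, and $\mu\subset\partial R$. Identify $R$ with a cube and take the cone over $\mu$ from its center. This is a PL disk whose interior misses $N(L)$, and hence misses $N(D)$. Thus $\mu$ bounds a properly embedded PL disk in $\cl(\Sigma\setminus N(D))$.

\smallskip\noindent
{\em (iv) Transferring the disk to $W$.\/} By Lemma~\ref{lem:spine}, $M$ is a regular neighborhood of $D$. Using (R2), we identify $\cl(M\setminus N(D))$ with $\partial M\times[0,1]$ in such a way that each $y\in\partial M$ corresponds to $(y,0)$. Then
\[
  \cl(\Sigma\setminus N(D))=W\cup_g(\partial M\times[0,1]).
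\]
The part of $C_0$ in this collar is a properly embedded annulus from $\beta\times\{0\}$ to $\mu\subset\partial M\times\{1\}$.

Attach a further collar $\partial M\times[1,2]$. The reflection $(y,s)\mapsto(y,2-s)$ carries the annulus to an annulus in the new collar which joins $\mu$ to $\beta\times\{2\}$. The reflected annulus meets the disk from~(iii) only in $\mu$. Their union is therefore a properly embedded PL disk in $W\cup_g(\partial M\times[0,2])$ with boundary $\beta\times\{2\}$. Absorbing the collar gives a PL homeomorphism of this manifold onto $W$ which sends $(y,2)$ to $g(y)$. The image of the disk is bounded by $g(\beta)$.
\end{proof}

\subsection{Comparison of the Two Polyhedra}

We now have all the ingredients of the main result.

\begin{theorem}[Homeomorphic Polyhedra with Different Collapsing Behavior]
\label{thm:final}
The four-dimensional polyhedra $X_{\id}$ and $X_\tau$ are homeomorphic. The first is collapsible, while the second does not collapse onto any polyhedron of dimension at most two.
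\end{theorem}

\begin{proof}
The first two claims are Propositions~\ref{prop:homeo} and~\ref{prop:pos}. If the third were false, then by Proposition~\ref{prop:neg} the knot $\tau(\beta)=\alpha$ would bound a properly embedded PL disk in $M$. This contradicts Theorem~\ref{thm:akbulut}.
\end{proof}

By Proposition~\ref{prop:homeo} there are PL homeomorphisms of $Q_{\id}$ and $Q_\tau$ onto the cube $Q$. Let $D_0$ and $D_1$ be the two images of $D$. Then $X_0$ and $X_1$ are PL homeomorphic to $X_{\id}$ and $X_\tau$, respectively, and Theorem~\ref{thm:main1} follows.

\section{Morse Numbers and Metric Structures}
\label{sec:cons}

It remains to prove the other two theorems of Section~\ref{sec:main}. Fix $k\ge1$. For $0\le j\le k$, let $Y_j$ be the union of $j$ copies of $X_\tau$ and $k-j$ copies of $X_{\id}$, joined at their cone points $p$. By Propositions~\ref{prop:homeo} and~\ref{prop:pos}, the polyhedra $Y_0,\ldots,Y_k$ are mutually homeomorphic and contractible.

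\subsection{Computation of the Morse Numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We establish the two inequalities separately.

\smallskip\noindent
{\em (i) The lower bound.\/} Consider an acyclic matching on a triangulation of $Y_j$, and let $c_i$ be the number of its critical $i$-simplices. Each copy of $X_\tau$ is a subcomplex, and the pairs contained in it form an acyclic matching. A simplex of positive dimension in this copy is critical for the restricted matching if and only if it is critical for the original one.

Suppose that one of these copies contains no critical tetrahedron. Since $H_4(X_\tau)=0$, it then contains no critical $4$-simplex either, by (M1). Its simplices of dimension at least three, together with the triangles matched with tetrahedra, thus form a union of matched pairs. The remaining simplices form a subcomplex of dimension at most two, onto which $X_\tau$ collapses by (M2). This contradicts Theorem~\ref{thm:final}.

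Consequently $c_3\ge j$. Since $Y_j$ has Euler characteristic one, we conclude that
\[
  c_0+c_1+c_2+c_3+c_4=1+2(c_1+c_3)\ge2j+1 .
\]

\smallskip\noindent
{\em (ii) The upper bound.\/} Deleting the interior of the $3$-ball $pE_0$ from $X_\tau$ leaves $Q_\tau\cup pG$. By Lemma~\ref{lem:spine} and (C2), this collapses onto $Q_\tau\cup pa$. By (R4) we can identify $Q_\tau$ with a cube in such a way that $a$ bounds a linear triangle $Z$ in its interior. Then $Q_\tau\searrow Z$, and so $Q_\tau\cup pa$ collapses onto the $2$-sphere $Z\cup pa$.

Let $Y_j'$ be obtained from $Y_j$ by deleting the interiors of the $j$ balls $pE_0$ in the copies of $X_\tau$. By the preceding paragraph and Proposition~\ref{prop:pos}, it collapses onto a wedge of $j$ two-spheres. Triangulate $Y_j'$ so that this collapse is simplicial and the boundaries of the deleted balls are subcomplexes. Extend the triangulation to $Y_j$ by triangulating each ball as the cone over its boundary.

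A triangulated $2$-sphere with one open triangle deleted collapses simplicially onto any of its vertices. Therefore each of the $j$ cones collapses simplicially onto its base after one open tetrahedron has been deleted. We then collapse $Y_j'$ onto the wedge of spheres, delete one triangle from each sphere, and collapse onto $p$. This takes $2j$ deletions, and (M3) gives $m(Y_j)\le2j+1$.
\end{proof}

\subsection{Injective Metrics, Cube Complexes, and Semiflows}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $X$ be one of the polyhedra $X_1,Y_1,\ldots,Y_k$. By Theorems~\ref{thm:main1} and~\ref{thm:main2}, it is not collapsible, but it is homeomorphic to a collapsible polyhedron $X'$.

Every collapsible polyhedron admits an injective metric~\cite{mt}. Pulling back such a metric from $X'$ gives an injective metric on $X$.

Every collapsible polyhedron has a cubical subdivision which is a median complex~\cite{vdv}, and median cube complexes are CAT(0) by~\cite{chepoi}; see also~\cite[Section~1]{gorelov}. Thus $X$ is homeomorphic to a finite CAT(0) cube complex. On the other hand, finite CAT(0) cube complexes are collapsible~\cite{ab}, so that $X$ is not PL homeomorphic to one.

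Finally, an acyclic matching on a finite simplicial complex gives rise to a continuous gradient-like semiflow on the underlying space, with exactly one rest point for each critical simplex~\cite[Section~2]{mw}. We apply this to a collapse of $X'$ onto a point, and conjugate the resulting semiflow by the homeomorphism.
\end{proof}

\end{document}
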